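# Convergence of Embedded Discrete Fracture Models on Arbitrarily Cut Meshes, with a Correction for Oblique Fractures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the convergence of the Embedded Discrete Fracture Model (EDFM), the two-point finite volume scheme for Darcy flow in which the fractures cut freely through the matrix grid. In dimension two, the classical scheme converges for every network of straight fractures, uniformly in the size of the cut cells. For a homogeneous matrix its orders are $\frac12-\varepsilon$ for the fluxes and $1-\varepsilon$ for the pressure, which is optimal up to $\varepsilon$. In dimension three, the classical scheme can converge to a wrong solution, and we compute the spurious fracture permeability on a family of examples. Replacing the centroids of the cut cells by the projections of the matrix cell centres restores convergence and keeps the two-point stencil. All these results follow from one error estimate, which requires no regularity of the solution.

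**Keywords.** Embedded Discrete Fracture Model, Gradient Discretization, Darcy Flow, Finite Volume, Non-Matching Meshes

## 1 Introduction

We consider Darcy flow in a porous medium crossed by conductive fractures of codimension one. The pressure is continuous across the fractures and at their intersections, as in the hybrid dimensional model of [1].

Meshing a large fracture network is difficult, and the EDFM avoids it. The method goes back to [16, 17] and was developed in [12, 18, 20]. It keeps a simple matrix grid and takes the traces of the matrix cells on the fractures as fracture cells. All unknowns are connected by two-point fluxes. It is widely used in reservoir simulation, and its accuracy has been assessed by numerical comparisons such as [10]. A projection-based variant for barriers is given in [19].

Convergence proofs concern other schemes. For meshes that conform to the network, gradient discretizations are analysed in [3] for continuous pressures, and by Brenner, Hennicker, Masson and Samier [4] for discontinuous pressures. For non-matching meshes, finite element methods are analysed in [5, 6, 15]. The closest result is [5], where continuous elements with a superimposed fracture term reach the orders $\frac12$ in energy and $1$ in $L^2$. Other recent schemes are proposed in [21, 22]. To our knowledge, the convergence of the EDFM itself has remained open, even in dimension two. There are three obstacles:

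- the cut cells can be arbitrarily small;
- the exchange coefficient is of order $1/h$, and the local model behind it does not give consistent fluxes;
- in dimension three, the cut cells with their centroids do not form an orthogonal mesh.

The aim of this paper is to settle this question. We prove convergence of the classical scheme in dimension two (Proposition 4.1) and disprove it in dimension three (Proposition 5.1). We also give a two-point correction that converges in dimension three (Proposition 4.2).

The method comes from [4]. There, the matrix–fracture jumps are included in the discrete norm, and convergence is reduced to coercivity, consistency and limit conformity. These properties are then passed from a conforming reconstruction to a piecewise constant one by comparing the two [4, Lemma 3.1]. An embedded scheme has no conforming counterpart at hand, so we build one from local means, which are insensitive to small cut cells. The use of a conforming lifting to avoid regularity assumptions is an idea of Gudi [11]. For two-point schemes on a single domain, estimates under minimal regularity are given in [9].

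Section 2 presents the model. Section 3 defines embedded discretizations and proves the error estimates. Section 4 applies them to two schemes, and Section 5 contains the counterexamples.

## 2 Hybrid Dimensional Darcy Flow Model

### 2.1 Geometry and Function Spaces

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded open convex polytope. The fractures $\Gamma_i\subset\Omega$ are finitely many relatively open convex polytopes of dimension $d-1$, and $\Gamma$ is their union. They may be immersed or reach $\partial\Omega$, and they may cross or abut. We assume that $\Sigma_{ij}=\overline\Gamma_i\cap\overline\Gamma_j$, $i\ne j$, is either empty or of dimension $d-2$.

We call $\Omega$ and the $\Gamma_i$ the *components*. A component $D$ has dimension $m=m_D$. Its affine hull is identified with $\mathbb R^m$, and $\nabla$ on $D$ is the tangential gradient.

An *interface* $(S,D,D')$ is a triple $(\Gamma_i,\Omega,\Gamma_i)$, or a triple $(\Sigma_{ij},\Gamma_i,\Gamma_j)$ with $i<j$ and $\Sigma_{ij}\neq\emptyset$. In both cases $\dim S=m_D-1$. Sets carry the Hausdorff measure of their dimension, so a point has measure $1$.

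Let $L=\prod_D L^2(D)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let $L_0=\{f\in L:(f,1)=0\}$. We set

$$V=\Big\{v\in\prod_D H^1(D):\ v_D=v_{D'}\text{ on }S\text{ for every interface }(S,D,D')\Big\},$$

and $\|v\|_{1+s}=\sum_D\|v_D\|_{H^{1+s}(D)}$. Every Lipschitz function on $\overline\Omega$ defines an element of $V$.

### 2.2 Single Phase Darcy Flow Model

The permeability of $D$, multiplied by the aperture if $D$ is a fracture, is $\kappa_D\Lambda_D$. Here $\Lambda_D$ is a constant symmetric positive definite tensor. The scalar $\kappa_D$ is bounded below by a positive constant and is Lipschitz on each piece of a finite partition of $D$ into convex polytopes.

**Strong formulation.** The flux $q_D=-\kappa_D\Lambda_D\nabla u_D$ satisfies $\operatorname{div}q_\Omega=f_\Omega$ in $\Omega\setminus\overline\Gamma$. On a fracture, $\operatorname{div}q_{\Gamma_i}$ equals $f_{\Gamma_i}$ plus the inflow from both sides of the matrix. The fluxes balance at the intersections. There is no flow through $\partial\Omega$ or through the free boundaries of the fractures.

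**Weak formulation.** Set $a_D(\varphi,w)=\int_D\kappa_D\Lambda_D\nabla\varphi\cdot\nabla w$ and $a(u,v)=\sum_Da_D(u_D,v_D)$. Given $f\in L_0$, find $u\in V\cap L_0$ such that

$$a(u,v)=(f,v)\qquad\text{for all }v\in V.\tag{1}$$

The Poincaré and trace inequalities in $\Omega$ give $\inf_{c\in\mathbb R}\|v-c\|\le C\,a(v,v)^{1/2}$ on $V$. Hence (1) has a unique solution, and $\|u\|_1\le C\|f\|$.

For $0<s<\frac12$, we say that $(R_s)$ holds if $\|u\|_{1+s}\le C\|f\|$ for all $f\in L_0$.

**Proposition 2.1.** *If $d=2$ and $\kappa_\Omega$ is constant, then $(R_s)$ holds for every $s\in(0,\frac12)$.*

*Proof.* After a linear change of variables, the matrix operator is $-\Delta$. Cut $\Omega$ into convex polygons $O$ along the lines that carry the fractures. Subdivide the resulting skeleton at the fracture tips and at the discontinuities of the $\kappa_{\Gamma_i}$. Since $s<\frac12$, a function that is piecewise in $H^s$ is in $H^s$.

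Let $\ell\subset\Gamma_i$ be an edge of the skeleton and let $\varphi\in C_c^\infty(\ell)$, extended by zero to the skeleton. As $1-s>\frac12$, it has a lifting $\Phi\in V$ with $\|\Phi\|_{H^1(\Omega)}\le C\|\varphi\|_{H^{1-s}(\ell)}$. Testing (1) with $\Phi$ bounds $(\kappa_{\Gamma_i}u_{\Gamma_i}')'$ in $H^{s-1}(\ell)$. Therefore $\|u_{\Gamma_i}\|_{H^{1+s}(\Gamma_i)}\le C\|f\|$.

The fracture pressure is continuous on $\overline\Gamma$. Extend it continuously to the skeleton, affinely on the other edges. It then lies in $H^1(\partial O)$ for each $O$. Lifting it in each polygon gives $G$ with $G=u$ on $\Gamma$ and $\|G\|_{H^{1+s}(\Omega)}\le C\|f\|$. The function $w=u_\Omega-G$ vanishes on $\Gamma$ and satisfies

$$\int_\Omega\nabla w\cdot\nabla v=\int_\Omega(f_\Omega v-\nabla G\cdot\nabla v)$$

for all $v\in H^1(\Omega)$ vanishing on $\Gamma$.

We now use the shift theorem for polygons with slits and Dirichlet or Neumann sides [7]. It states that, if $s\in(0,\frac12)$ is smaller than all the singular exponents, data in $L^2+\operatorname{div}H^s$ give $\nabla w\in H^s$, with the corresponding bound. At a corner of opening $\gamma$, the first exponent is

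- $\pi/\gamma\ge\frac12$ between two Dirichlet sides;
- $\pi/(2\gamma)>\frac12$ between a Dirichlet and a Neumann side, since there $\gamma<\pi$;
- $\pi/\gamma>1$ between two Neumann sides.

This concludes the proof. ∎

## 3 Gradient Discretization on Non-Matching Meshes

### 3.1 Embedded Scheme Framework

**Definition 3.1.** Fix $\theta\ge1$. An *embedded discretization* of size $h$ consists of the following data.

**(M)** Each component $D$ is partitioned, up to a null set, into finitely many open convex polytopes $\sigma$, called cells. Each cell has a point $x_\sigma\in\mathbb R^m$ with $|x-x_\sigma|\le\theta h$ for all $x\in\sigma$. A *face* is a set $e=\overline\sigma\cap\overline\sigma'$ of dimension $m-1$, with unit normal $\nu_e$ pointing from $\sigma$ to $\sigma'$. We require

$$x_{\sigma'}-x_\sigma=d_e\Lambda_D\nu_e,\qquad d_e>0.\tag{2}$$

The transmissibility of $e$ is $T_e=\kappa_e|e|/d_e$, where $\kappa_e$ is any value between the infimum and the supremum of $\kappa_D$ on $\sigma\cup\sigma'$.

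**(C)** For each interface $(S,D,D')$, almost every point of $S$ lies in the closure of exactly one cell of $D$ and of exactly one cell of $D'$. A *contact* $c=(\sigma,\sigma')$ is a pair of such cells for which $S_c=S\cap\overline\sigma\cap\overline\sigma'$ has positive measure. Its transmissibility satisfies

$$\frac{|S_c|}{\theta h}\le T_c\le\frac{\theta|S_c|}{h}.\tag{3}$$

If $S$ is a point $y$, the upper bound is replaced by $T_c\,(|x_\sigma-y|+|x_{\sigma'}-y|)\le\theta$.

No lower bound on $|\sigma|$, $|e|$ or $d_e$ is assumed, and $x_\sigma$ may lie outside $\sigma$. From now on $h\le h_0\le 1$, where $h_0$ depends only on the geometry. The constants $C$ depend only on the geometry, the permeabilities, $\theta$, and $s$ when it appears.

Let $X_h$ be the space of families of cell values $v=(v_\sigma)$, and let $\Pi v\in L$ be the piecewise constant reconstruction. For a face or a contact, write $\delta v=v_{\sigma'}-v_\sigma$. We define

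$$a_{D,h}(u,v)=\sum_{e\text{ face of }D}T_e\,\delta_eu\,\delta_ev,\qquad a_h(u,v)=\sum_Da_{D,h}(u,v)+\sum_cT_c\,\delta_cu\,\delta_cv,$$

together with $\|v\|_h^2=a_h(v,v)$ and $J(v)^2=\sum_cT_c(\delta_cv)^2$.

On each component we introduce the measure $\mu=\sum_ed_e\mathcal H^{m-1}|_e$ and the function $\partial_hv$ equal to $\delta_ev/d_e$ on $e$. Then $a_{D,h}(u,v)=\int\kappa_e\,\partial_hu\,\partial_hv\,d\mu$. The distributional gradient of $\Pi v$ in $D$ is the measure $(\partial_hv)\nu\,\mu$, which plays the role of the discrete gradient. In particular, for every Lipschitz field $q$ vanishing on $\partial D$,

$$\int q\cdot\nu\,\partial_hv\,d\mu=-\int_D\Pi v\,\operatorname{div}q.\tag{4}$$

**Lemma 3.1.** *On each component, $\mu(B(x,h))\le Ch^m$ for all $x$. Moreover, for all $t\in\mathbb R^m$,*

$$\int_{D\cap(D-t)}|\Pi v(x+t)-\Pi v(x)|^2dx\le C|t|(|t|+h)\,\|\partial_hv\|^2_{L^2(\mu)}.$$

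*Proof.* Let $X(x)=x_\sigma$ on $\sigma$. For a Lipschitz function $\psi$, integration by parts in each cell and (2) give

$$\int\psi\,\nu\cdot\Lambda_D\nu\,d\mu=m\int_D\psi+\int_{\partial D}\psi\,(X-x)\cdot n-\int_D(X-x)\cdot\nabla\psi.$$

Take for $\psi\geq 0$ a cut-off function of $B(x,h)$ supported in $B(x,2h)$. Each term on the right is at most $Ch^m$, which proves the first claim.

For the second claim we follow [8]. By convexity, the segment $[x,x+t]$ lies in $D$, and for almost every $x$ it crosses faces transversally. By (2), the sum over the crossed faces telescopes:

$$\sum d_e|\nu_e\cdot t|=t\cdot\Lambda_D^{-1}\big(X(x+t)-X(x)\big)\le C|t|(|t|+h).$$

By the Cauchy–Schwarz inequality, the integrand is at most $C|t|(|t|+h)\sum(\delta_ev)^2/(d_e|\nu_e\cdot t|)$, with the sum taken over the same faces. The set of $x$ for which a given face $e$ is crossed has measure at most $|e||\nu_e\cdot t|$. Integrating in $x$ gives the result. ∎

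We now establish the three properties on which the analysis rests.

**Proposition 3.1 (Coercivity).** *There is a linear map $E:X_h\to V$ such that, on every component $D$,*

$$\|\nabla Ev\|_{L^2(D)}+h^{-1}\|Ev-\Pi v\|_{L^2(D)}\le C\|v\|_h.\tag{5}$$

*Consequently, $\inf_{c\in\mathbb R}\|\Pi v-c\|\le C\|v\|_h$.*

*Proof.* **Local means.** Let $Z$ be a maximal $h$-separated subset of $\overline\Omega$. Let $(\psi_z)_{z\in Z}$ be a Lipschitz partition of unity on $\overline\Omega$, with $\psi_z=0$ outside $B(z,2h)$ and $|\nabla\psi_z|\le C/h$. Let $Z_D$ be the set of $z\in Z$ such that $B(z,2h)$ meets $D$.

If $z\in Z_{\Gamma_i}\cap Z_{\Gamma_j}$ with $i\ne j$ and $h_0$ is small, then $\Sigma_{ij}\ne\emptyset$. Hoffman's inequality for polytopes [13] gives

$$\operatorname{dist}(z,\Sigma_{ij})\le C\big(\operatorname{dist}(z,\Gamma_i)+\operatorname{dist}(z,\Gamma_j)\big).$$

We can therefore fix $R\ge3$, depending only on the geometry, such that $\operatorname{dist}(z,S)\le(R-1)h$ for every interface $(S,D,D')$ and every $z\in Z_D\cap Z_{D'}$.

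For $z\in Z_D$, let $U_{z,D}=D\cap B(z,Rh)$, and let $\bar v_{z,D}$ be the mean of $\Pi v$ on this set. These sets are convex, have bounded overlap, and each contains an $m$-dimensional ball of radius $h/C$. By Lemma 3.1,

$$\sum_{z\in Z_D}\|\Pi v-\bar v_{z,D}\|^2_{L^2(U_{z,D})}\le Ch^{-m}\int_{|t|\le2Rh}\int_{D\cap(D-t)}|\Pi v(x+t)-\Pi v(x)|^2\,dx\,dt\le Ch^2\|v\|_h^2.\tag{6}$$

**Comparison across an interface.** Let $(S,D,D')$ be an interface, $m=m_D$ and $z\in Z_D\cap Z_{D'}$. The set $S_z=S\cap B(z,Rh)$ has measure at least $h^{m-1}/C$. For $x\in S$, let $v_D^S(x)$ be the value of $v$ in the cell of $D$ whose closure contains $x$, and define $v_{D'}^S$ in the same way.

The hyperplane of $\mathbb R^m$ containing $S$ cuts $U_{z,D}$ into at most two convex sets. One of them contains a ball of radius $h/C$ and has $S_z$ in its boundary. By (C), the trace of $\Pi v$ from that set is $v_D^S$. The trace and Poincaré inequalities for $BV$ functions on convex sets of bounded eccentricity, followed by Lemma 3.1, give

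$$\frac1{|S_z|}\int_{S_z}|v_D^S-\bar v_{z,D}|\le Ch^{1-m}\int_{U_{z,D}}|\partial_hv|\,d\mu\le Ch^{1-m/2}\|\partial_hv\|_{L^2(U_{z,D},\mu)}.$$

If $S=\Sigma_{ij}$, the same bound holds for $D'$. If $S=D'$, the mean of $v_{D'}^S$ on $S_z$ is exactly $\bar v_{z,D'}$. Moreover, the lower bound in (3) gives $\|v_D^S-v_{D'}^S\|^2_{L^2(S)}\le\theta hJ(v)^2$. Squaring and summing over $z$, we obtain

$$\sum_{z\in Z_D\cap Z_{D'}}h^m|\bar v_{z,D}-\bar v_{z,D'}|^2\le Ch^2\|v\|_h^2.\tag{7}$$

**The reconstruction.** For $z\in Z$, let $D(z)$ be a fracture that meets $B(z,2h)$ if there is one, and let $D(z)=\Omega$ otherwise. Set

$$Ev=\sum_{z\in Z}\bar v_{z,D(z)}\psi_z.$$

This function is Lipschitz on $\overline\Omega$, so it belongs to $V$. Almost everywhere on a component $D$,

$$Ev-\Pi v=\sum_{z\in Z_D}(\bar v_{z,D(z)}-\Pi v)\psi_z,\qquad\nabla Ev=\sum_{z\in Z_D}(\bar v_{z,D(z)}-\Pi v)\nabla\psi_z.$$

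If $z\in Z_D$ and $D(z)\ne D$, then $D(z)$ is a fracture, and $D$ and $D(z)$ share an interface of dimension $m_D-1$. Thus (6) and (7) imply (5). The last claim follows from (5) and the Poincaré inequality in $V$. ∎

We next define an interpolant. For $\varphi\in H^1(\mathbb R^m)$, let $\varphi^h=\rho_h*\varphi$, where $\rho_h$ is a standard mollifier supported in $B(0,h)$. We set

$$(I_h\varphi)_\sigma=\varphi^h(x_\sigma)\quad\text{if }m\ge2,\qquad(I_h\varphi)_\sigma=\varphi(x_\sigma)\quad\text{if }m=1.$$

For $u\in V$, each $u_D$ is first extended to $\mathbb R^m$ by Stein's operator, without change of notation.

Let $Y_D$ be the union of the boundaries of the Lipschitz pieces of $\kappa_D$ and of the interfaces of $D$ of dimension $m-1$. It is a finite union of $(m-1)$-dimensional polytopes and it contains $\partial D$. We define

$$\omega_h(\varphi)=\sup_{|t|\le h}\|\nabla\varphi(\cdot+t)-\nabla\varphi\|_{L^2(\mathbb R^m)},\qquad N_h(\varphi)=\|\nabla\varphi\|_{L^2(\{\operatorname{dist}(\cdot,Y_D)\le5\theta h\})},$$

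$$\eta_h(u)=\sum_D\Big(\omega_h(u_D)+N_h(u_D)+h^{1/2}\|\nabla u_D\|_{L^2(\mathbb R^m)}\Big).$$

For $W\subset\overline D$, we write $W^+$ for its $2\theta h$-neighbourhood in $\mathbb R^m$.

**Proposition 3.2 (Consistency).** *For $\varphi\in H^1(\mathbb R^m)$ and every Borel set $W\subset\overline D$,*

$$\big\||\partial_hI_h\varphi|+|\nabla\varphi^h|\big\|_{L^2(W,\mu)}+\big\||\nabla\varphi^h|+h|\nabla^2\varphi^h|+h^{-1}|\Pi I_h\varphi-\varphi|\big\|_{L^2(W)}\le C\|\nabla\varphi\|_{L^2(W^+)},\tag{8}$$

$$\|\partial_hI_h\varphi-\Lambda_D\nabla\varphi^h\cdot\nu\|_{L^2(\mu)}+\big\||\nabla\varphi^h-\nabla\varphi|+h|\nabla^2\varphi^h|\big\|_{L^2(D)}\le C\omega_h(\varphi).\tag{9}$$

*In addition, $J(I_hu)\le C\eta_h(u)$ for all $u\in V$.*

*Proof.* With $B_x=B(x,2\theta h)$, set

$$M(x)^2=h^{-m}\int_{B_x}|\nabla\varphi|^2,\qquad O(x)^2=h^{-2m}\int_{B_x}\int_{B_x}|\nabla\varphi(y)-\nabla\varphi(y')|^2\,dy\,dy'.$$

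By Fubini's theorem and Lemma 3.1, the following bounds hold both for $\mu$ and for the Lebesgue measure:

$$\|M\|_{L^2(W)}\le C\|\nabla\varphi\|_{L^2(W^+)},\qquad\|O\|_{L^2}\le C\omega_h(\varphi).$$

For $|y-x|\le\theta h$ we have

$$|\nabla\varphi^h(y)|+h|\nabla^2\varphi^h(x)|\le CM(x),\qquad|\nabla\varphi^h(y)-\nabla\varphi^h(x)|+h|\nabla^2\varphi^h(x)|\le CO(x).$$

Let $m\ge2$ and $x\in e$. By (2), $\partial_hI_h\varphi(x)$ is the mean of $\Lambda_D\nabla\varphi^h\cdot\nu_e$ on the segment $[x_\sigma,x_{\sigma'}]$, which lies within $\theta h$ of $x$. Together with the standard estimates of $\varphi^h-\varphi$, this proves (8) and (9).

If $m=1$, the intervals $[x_\sigma,x_{\sigma'}]$ have disjoint interiors. The Cauchy–Schwarz inequality then gives $\|\partial_hI_h\varphi\|_{L^2(W,\mu)}\le C\|\varphi'\|_{L^2(W^+)}$, and $|\Pi I_h\varphi-\varphi|\le ChM$. This proves (8). Applying the first bound to $\varphi-\varphi^h$ reduces (9) to the argument above.

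It remains to estimate $J(I_hu)$. Let $m\ge2$ and let $S$ be an interface of $D$ of dimension $m-1$. The scaled trace and Poincaré inequalities give $\|\varphi^h-\varphi\|_{L^2(S)}\le Ch^{1/2}N_h(\varphi)$. Fubini's theorem gives $\|M\|_{L^2(S)}\le Ch^{-1/2}N_h(\varphi)$. Hence

$$h^{-1/2}\|(I_h\varphi)^S_D-\varphi\|_{L^2(S)}\le CN_h(\varphi).$$

On the fracture side of a matrix–fracture interface, (8) gives

$$h^{-1/2}\|\Pi I_h\varphi-\varphi\|_{L^2(\Gamma_i)}\le Ch^{1/2}\|\nabla\varphi\|_{L^2(\mathbb R^m)}.$$

The traces of $u_D$ and $u_{D'}$ agree on $S$. So these two estimates and (3) bound all the contacts, except those at a point $y$. For such a contact, $u_D(y)=u_{D'}(y)$ and

$$(\delta_cI_hu)^2\le(|x_\sigma-y|+|x_{\sigma'}-y|)\big(N_h(u_D)^2+N_h(u_{D'})^2\big).$$

The last condition in (C) concludes the proof. ∎

For $v\in X_h$, $w\in H^1(D)$ and $W\subset\overline D$, we write

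$$|v,w|_W=\|\partial_hv\|_{L^2(W,\mu)}+\|\nabla w\|_{L^2(W)}+h^{-1}\|w-\Pi v\|_{L^2(W)}.$$

**Proposition 3.3 (Limit Conformity).** *Let $W=\{x\in\overline D:\operatorname{dist}(x,Y_D)\le3\theta h\}$. For all $\varphi\in H^1(\mathbb R^m)$, $v\in X_h$ and $w\in H^1(D)$,*

$$|a_{D,h}(I_h\varphi,v)-a_D(\varphi,w)|\le C\big(\omega_h(\varphi)+h\|\nabla\varphi\|_{L^2(\mathbb R^m)}\big)|v,w|_D+CN_h(\varphi)\,|v,w|_W.\tag{10}$$

*Proof.* Let $\zeta:\overline D\to[0,1]$ vanish within distance $2\theta h$ of $Y_D$, equal $1$ outside $W$, and satisfy $|\nabla\zeta|\le C/h$. The field $q=\zeta\kappa_D\Lambda_D\nabla\varphi^h$ is Lipschitz and vanishes on $\partial D$. Set

$$r_1=\kappa_e\,\partial_hI_h\varphi-q\cdot\nu,\qquad r_2=q-\kappa_D\Lambda_D\nabla\varphi,\qquad r_3=h\operatorname{div}q.$$

By (4) and Green's formula,

$$a_{D,h}(I_h\varphi,v)-a_D(\varphi,w)=\int r_1\,\partial_hv\,d\mu+\int_Dr_2\cdot\nabla w+\int_Dr_3\,\frac{w-\Pi v}{h}.$$

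We measure $r_1$ in $L^2(\mu)$, and $r_2$, $r_3$ in $L^2$. On $W$, the three norms are at most $CN_h(\varphi)$ by (8).

Outside $W$ we have $\zeta=1$. If $x\in e\setminus W$, the two cells adjacent to $e$ lie in one Lipschitz piece of $\kappa_D$, so $|\kappa_e-\kappa_D(x)|\le Ch$. By (8) and (9), the three norms outside $W$ are at most $C(\omega_h(\varphi)+h\|\nabla\varphi\|_{L^2(\mathbb R^m)})$. The Cauchy–Schwarz inequality gives (10). ∎

### 3.2 Application to (1)

The scheme reads: find $u_h\in X_h$ with $\Pi u_h\in L_0$ such that

$$a_h(u_h,v)=(f,\Pi v)\qquad\text{for all }v\in X_h.\tag{11}$$

It is equivalent to the finite volume balance

$$\sum_{\sigma'}T_{\sigma\sigma'}(u_\sigma-u_{\sigma'})=\int_\sigma f_D\qquad\text{for every cell }\sigma,$$

where the sum runs over the faces and contacts of $\sigma$. By Proposition 3.1, it has a unique solution.

We measure the error on the fluxes and on the jumps by

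$$\mathcal E_h=\sum_D\|\partial_hu_h-\Lambda_D\nabla u_D^h\cdot\nu\|_{L^2(\mu)}+J(u_h).$$

**Proposition 3.4 (Error Estimate).** *For every $f\in L_0$,*

$$\mathcal E_h+\|u_h-I_hu\|_h+\|\Pi u_h-u\|\le C\big(\eta_h(u)+h\|f\|\big).$$

*Proof.* Let $v\in X_h$. Since $Ev\in V$, equations (1) and (11) give

$$a_h(u_h-I_hu,v)=(f,\Pi v-Ev)+\sum_D\big(a_D(u_D,Ev)-a_{D,h}(I_hu,v)\big)-\sum_cT_c\,\delta_cI_hu\,\delta_cv.$$

The first term is at most $Ch\|f\|\|v\|_h$ by (5). The second is at most $C\eta_h(u)\|v\|_h$ by (10) and (5). The third has the same bound by Proposition 3.2. Taking $v=u_h-I_hu$ gives the estimate of $\|u_h-I_hu\|_h$, and the estimate of $\mathcal E_h$ then follows from Proposition 3.2.

Finally, $\Pi u_h-u$ is orthogonal to the constants. Proposition 3.1 therefore gives

$$\|\Pi u_h-u\|\le C\|u_h-I_hu\|_h+\|\Pi I_hu-u\|,$$

and the last term is bounded by (8). ∎

**Corollary 3.1.** *The errors in Proposition 3.4 tend to zero as $h\to0$, for every $f\in L_0$. For $0<s<\frac12$, they are at most $C(h^s\|u\|_{1+s}+h\|f\|)$.*

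*Proof.* By continuity of translations in $L^2$ and dominated convergence, $\eta_h(u)\to0$. For $0<s<\frac12$,

$$\omega_h(\varphi)+N_h(\varphi)\le Ch^s\|\nabla\varphi\|_{H^s(\mathbb R^m)}.\tag{12}$$

The bound on $\omega_h$ follows from Plancherel's theorem. The bound on $N_h$ follows from Hölder's inequality and the embedding $H^s(\mathbb R)\subset L^{2/(1-2s)}(\mathbb R)$, applied in the direction normal to each piece of $Y_D$. ∎

**Proposition 3.5 (Improved Pressure Estimate).** *If $(R_s)$ holds for some $s\in(0,\frac12)$, then $\|\Pi u_h-u\|\le Ch^{2s}\|f\|$.*

*Proof.* On a component $D$, consider the symmetric form

$$b(\varphi,\chi)=a_{D,h}(I_h\varphi,I_h\chi)-a_D(\varphi,\chi),$$

which is continuous on $H^1(\mathbb R^m)$. We first show that

$$|b(\varphi,\chi)|\le Ch^{2s}\|\varphi\|_{H^{1+s}}\|\chi\|_{H^{1+s}}.\tag{13}$$

By (10) with $v=I_h\chi$ and $w=\chi$, and by (8),

$$|b(\varphi,\chi)|\le C\big(\omega_h(\varphi)+h\|\nabla\varphi\|_{L^2}\big)\|\nabla\chi\|_{L^2}+CN_h(\varphi)N_h(\chi).$$

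Decompose $\varphi=\sum_{k\ge0}\varphi_k$ into dyadic frequency blocks, with $\varphi_k$ of frequency at most $2^k$, and set $\alpha_k=2^{ks}\|\varphi_k\|_{H^1}$. Define $\chi_l$ and $\beta_l$ in the same way. We have

$$\omega_h(\varphi_k)+h\|\nabla\varphi_k\|_{L^2}\le C\min(1,2^kh)\|\varphi_k\|_{H^1}\le C(2^kh)^{2s}\|\varphi_k\|_{H^1}.$$

By symmetry of $b$, we may always apply this to the block of lower frequency. Thus

$$|b(\varphi_k,\chi_l)|\le Ch^{2s}2^{-s|k-l|}\alpha_k\beta_l+CN_h(\varphi_k)N_h(\chi_l).$$

Choose $s'\in(s,\frac12)$. By (12) with $s'$,

$$\sum_kN_h(\varphi_k)\le C\sum_k\min\big(1,(2^kh)^{s'}\big)2^{-ks}\alpha_k\le Ch^s\|\varphi\|_{H^{1+s}}.$$

Summing over $k$ and $l$, with Young's convolution inequality for the first term, proves (13).

Now let $g=\Pi u_h-u\in L_0$, and let $z$ and $z_h$ solve (1) and (11) with data $g$. Then $\|g\|^2=a_h(u_h,z_h)-a(u,z)$, which we rewrite as

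$$\|g\|^2=a_h(u_h-I_hu,z_h-I_hz)+(f,\Pi I_hz-z)+(g,\Pi I_hu-u)+\big[a(u,z)-a_h(I_hu,I_hz)\big].$$

By Corollary 3.1 and $(R_s)$, the first term is at most $Ch^{2s}\|f\|\|g\|$. By (8), the next two are at most $Ch\|f\|\|g\|$. The bracket is bounded by $\sum_D|b(u_D,z_D)|+J(I_hu)J(I_hz)$. This is at most $Ch^{2s}\|f\|\|g\|$ by (13), Proposition 3.2 and (12). ∎

**Remark 3.1.** The limiting orders $\frac12$ and $1$ cannot be exceeded. Let $Q=\sum_i\int_{\Gamma_i}f_{\Gamma_i}$. Summing the balances of all the fracture cells gives $\sum T_c\,\delta_cu_h=Q$, where the sum runs over the matrix–fracture contacts. By (3) and the Cauchy–Schwarz inequality, $\mathcal E_h\ge J(u_h)\ge|Q|h^{1/2}/C$. For the pressure, order $1$ is the best approximation order of piecewise constant functions on a Cartesian grid.

## 4 Two Examples of Embedded Schemes

The matrix mesh is of one of two types:

- a Cartesian grid of a box, with steps comparable to $h$, cell centres $x_K$, and $\Lambda_\Omega$ diagonal;
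- a Voronoi mesh with sites $x_K$ and $\Lambda_\Omega$ scalar, whose cells have inradius and diameter comparable to $h$.

Both satisfy (M). The fracture cells are the nonempty sets $\sigma=K\cap\Gamma_i$.

We assume that the mesh faces meet each $\Gamma_i$ and each $\Sigma_{ij}$ in a null set. For $d=3$, we also assume that no fracture contains a piece of a mesh edge. These conditions exclude exact coincidences only, and no constant depends on how close the mesh comes to them. They imply the first part of (C), and contacts only join cells that lie in the same matrix cell.

The matrix–fracture transmissibility is the connectivity index of [12, 17]:

$$T_{K\sigma}=\frac{\lambda_{K\sigma}|\sigma|}{\langle d\rangle_{K\sigma}},\qquad\langle d\rangle_{K\sigma}=\frac1{|K|}\int_K\operatorname{dist}(x,\operatorname{aff}\Gamma_i)\,dx.\tag{14}$$

The permeability factor $\lambda_{K\sigma}$ varies between authors. We only require it to lie between two fixed positive constants. Since $K$ contains a ball of radius $h/C$ and meets $\Gamma_i$, we have $h/C\le\langle d\rangle_{K\sigma}\le Ch$. Hence (14) satisfies (3).

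### 4.1 The Classical Scheme in Dimension Two

The fracture cells are segments, and $x_\sigma$ is the midpoint of $\sigma$. Let $k_\sigma$ be the mean of $\kappa_{\Gamma_i}\Lambda_{\Gamma_i}$ on $\sigma$. Following [18], consecutive segments and segments that meet at an intersection point $y$ are connected by

$$T_e=\Big(\frac{|\sigma|}{2k_\sigma}+\frac{|\sigma'|}{2k_{\sigma'}}\Big)^{-1},\qquad T_c=\Big(\frac{\ell_\sigma}{k_\sigma}+\frac{\ell_{\sigma'}}{k_{\sigma'}}\Big)^{-1},\tag{15}$$

where $\ell_\sigma$ is the mean distance from the points of $\sigma$ to $y$.

**Proposition 4.1.** *For $d=2$, the EDFM (14)–(15) converges to the solution of (1) for every network and every $f\in L_0$, in the sense of Corollary 3.1. If $\kappa_\Omega$ is constant, then for every $s\in(0,\frac12)$,*

$$\mathcal E_h\le Ch^s\|f\|,\qquad\|\Pi u_h-u\|\le Ch^{2s}\|f\|.$$

*The constants do not depend on how the fractures cut the mesh.*

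*Proof.* The midpoints are ordered along each fracture, so (2) holds. The coefficient $T_e$ has the form required in (M), with $\kappa_e$ a harmonic mean. The inequalities $|x_\sigma-y|\le\ell_\sigma\le Ch$ give both bounds on $T_c$ in (C). We conclude by Corollary 3.1 and Propositions 2.1 and 3.5. ∎

### 4.2 Projected Centres in Dimension Three

A plane section of a Voronoi diagram is a power diagram [2]. We use a weighted form of this fact. Let $P$ be the orthogonal projector onto the tangent plane of a fracture $\Gamma_i$, and let $\nu_{KL}$ be the unit normal from a matrix cell $K$ to a neighbour $L$.

**Lemma 4.1.** *Let $B$ be a symmetric positive definite matrix such that $B(x_L-x_K)$ is a positive multiple of $\nu_{KL}$ for all neighbours $K$, $L$. Let $\pi$ be the $B$-orthogonal projection onto the plane of $\Gamma_i$. Then the cells $\sigma=K\cap\Gamma_i$, with the points $x_\sigma=\pi x_K$, satisfy* (M) *for the tensor $\Lambda_{\Gamma_i}=(PBP)^{-1}$, the inverse being taken in the tangent plane. Moreover, $d_e=|PB(x_L-x_K)|$.*

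*Proof.* For $x\in\sigma$, we have $|\pi x_K-x|=|\pi x_K-\pi x|\le Ch$. An edge $e$ between $K\cap\Gamma_i$ and $L\cap\Gamma_i$ lies in a face shared by $K$ and $L$, so $\nu_e=P\nu_{KL}/|P\nu_{KL}|$. The linear part of $\pi$ is $(PBP)^{-1}PB$. Therefore

$$x_{\sigma'}-x_\sigma=(PBP)^{-1}PB(x_L-x_K)=|PB(x_L-x_K)|\,\Lambda_{\Gamma_i}\nu_e.\qquad∎$$

For an isotropic fracture, $\Lambda_{\Gamma_i}=k_i\,\mathrm{Id}$, we take $B=k_i^{-1}\mathrm{Id}$. This gives

$$T_e=\frac{\kappa_ek_i|e|}{|P(x_L-x_K)|}.\tag{16}$$

On a Cartesian grid, if $e$ lies in a face normal to the $j$-th axis, the denominator is $h_j\sqrt{1-n_j^2}$. Here $h_j$ is the grid step and $n$ is the unit normal of the fracture.

At the intersections we take any $T_c$ comparable to $|S_c|/h$. One choice is $|S_c|$ times the second formula of (15), with each $\ell_\sigma$ replaced by $h$.

**Proposition 4.2.** *Let $d=3$ and let the fractures be isotropic. The EDFM defined by (14), (16) and these intersection coefficients converges to the solution of (1), for every network of Section 2.1 and every $f\in L_0$. If $(R_s)$ holds, then $\mathcal E_h\le Ch^s\|f\|$ and $\|\Pi u_h-u\|\le Ch^{2s}\|f\|$. The constants do not depend on how the fractures cut the mesh.*

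*Proof.* By Lemma 4.1, the scheme is an embedded discretization. We apply Corollary 3.1 and Proposition 3.5. ∎

**Remark 4.1.** On a Cartesian grid, Lemma 4.1 allows any positive diagonal matrix $B$. The same result therefore holds for the anisotropic fracture tensors $(PBP)^{-1}$.

## 5 A Class of Analytical Counterexamples

In dimension three, the classical EDFM computes the fracture transmissibilities from the centroids of the cut cells. For a fracture of constant isotropic permeability $k$, three rules are in common use (see [14, 18, 20]). Let $\Delta$ be the vector joining the centroids of the two cells adjacent to $e$.

- (a) $T_e=k|e|/(\Delta\cdot\nu_e)$.
- (b) $T_e=k|e|/|\Delta|$.
- (c) $T_e=(t_\sigma^{-1}+t_{\sigma'}^{-1})^{-1}$, where $t_\sigma=k|e|\,|r_\sigma\cdot\nu_e|/|r_\sigma|^2$ and $r_\sigma$ joins the centroid of $\sigma$ to the midpoint of $e$.

A loss of accuracy is expected for two-point fluxes on non-orthogonal cells. We show that it persists in the limit, and we compute it.

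Let $\Omega=\prod_{j=1}^3(-a_j,a_j)$ have unit permeability, and consider the single fracture

$$\Gamma=\Big\{x\in\Omega:\ \frac{x_1}{a_1}+\frac{x_2}{a_2}+\frac{x_3}{a_3}=0\Big\}.$$

Up to reflections, its normal $n$ can be any unit vector with no zero coordinate. We use the Cartesian grids with steps $h_j=a_j/M$, $M\in\mathbb N$, and the coupling (14).

**Proposition 5.1.** *For each of the rules* (a), (b), (c), *there is a tensor $\Lambda_*$ with the following property. For every $f\in L_0$, the discrete pressure converges in $L$, as $M\to\infty$, to the solution of (1) with fracture permeability $\Lambda_*$.*

*Unless $a_1=a_2=a_3$, one has $\Lambda_*\ne k\,\mathrm{Id}$. The scheme then converges to a wrong solution for all $f$ outside a proper closed subspace of $L_0$.*

*Proof.* Let $(\mathbf e_j)$ be the canonical basis. In the coordinates $x_j/h_j$, the cut cubes are those whose lowest corner has coordinate sum $-1$ or $-2$. In both cases the section is a triangle. Its centroid is the lowest corner plus $(\frac13,\frac13,\frac13)$ or $(\frac23,\frac23,\frac23)$, respectively. Two adjacent triangles are symmetric about the midpoint of their common edge.

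Across an edge lying in a face normal to $\mathbf e_j$, we thus have

$$\Delta_j=h_j\mathbf e_j-\tfrac13(h_1,h_2,h_3),\qquad\nu_e=\frac{P\mathbf e_j}{|P\mathbf e_j|},\qquad\Delta_j\cdot\nu_e=\frac{2h_j}{3|P\mathbf e_j|}.$$

The three rules therefore read $T_e=k|e|/\delta_j$, where $\delta_j$ equals $\Delta_j\cdot\nu_e$, $|\Delta_j|$ and $|\Delta_j|^2/(\Delta_j\cdot\nu_e)$, respectively. In each case $\delta_j\ge\Delta_j\cdot\nu_e$. Set

$$B=\operatorname{diag}(b_1,b_2,b_3),\qquad b_j=\frac{\delta_j}{k\,h_j|P\mathbf e_j|}.$$

This matrix does not depend on $M$. For this $B$, Lemma 4.1 gives $d_e=b_jh_j|P\mathbf e_j|=\delta_j/k$, so that $T_e=|e|/d_e$. The classical scheme is thus exactly an embedded discretization of the model with fracture tensor $\Lambda_*=(PBP)^{-1}$. Corollary 3.1 gives the stated convergence.

Suppose now that $\Lambda_*=k\,\mathrm{Id}$, that is,

$$\sum_j(b_j-1/k)\,P\mathbf e_j\otimes P\mathbf e_j=0.$$

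No coordinate of $n$ vanishes, so the vectors $P\mathbf e_j$ are pairwise non-parallel. The three rank-one tensors are then linearly independent, and $b_j=1/k$ for all $j$. The inequality $\delta_j\ge\Delta_j\cdot\nu_e$ becomes $|P\mathbf e_j|^2\ge\frac23$. Since $\sum_j|P\mathbf e_j|^2=2$, equality holds for each $j$. Hence $n_j^2=\frac13$ and $a_1=a_2=a_3$.

In all other cases, the bilinear forms of the two models differ on some affine function. As $L_0$ is dense in the dual of $V\cap L_0$, the two bounded solution operators on $L_0$ are different. The data on which they agree form a proper closed subspace. ∎

**Remark 5.1.** Take $(a_1,a_2,a_3)=(2,2,1)$, so that the cells are half as high as they are wide and $\Gamma$ lies in the plane $x_1+x_2+2x_3=0$. Rule (a) gives $kB=\operatorname{diag}(\frac45,\frac45,2)$. The limiting permeability is $\frac54k$ in the direction $(1,-1,0)$ and $\frac56k$ in the direction $(1,1,-1)$. On the same grids, rule (16) converges to the correct solution.

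## 6 Conclusion

We have carried the gradient discretization analysis of hybrid dimensional Darcy flow over to meshes that do not follow the fractures. The classical EDFM converges in dimension two. For a homogeneous matrix, its orders are optimal up to an arbitrarily small loss. In dimension three it does not converge to the correct solution in general, because of its fracture transmissibilities. Formula (16) removes this defect with the same unknowns and the same stencil.

In dimension three, convergence holds without any regularity assumption, whereas the rates depend on the regularity of the solution, which we have not determined for general networks. The analysis concerns the continuous pressure model. It does not cover barriers or the projection-based schemes of [19].
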